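\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Disk}{\mathbb D}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\vvr}{\bar{\mathfrak c}^{\mathfrak{red}}}
\newcommand*{\bvr}{\mathfrak c^{\mathfrak{red}}}
\newcommand*{\ADir}{{\mathsf P}}
\newcommand*{\Dirac}{\mathsf D}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KX}{\mathrm{KX}}
\newcommand*{\Hilm}{\mathcal E}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\CI}{\mathcal{CI}}
\newcommand*{\Good}{\mathcal S}
\newcommand*{\Tri}{\mathcal T}
\newcommand*{\EG}{{\mathcal EG}}
\newcommand*{\pt}{{\mathrm{pt}}}
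\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\gen}[1]{\langle#1\rangle}
\newcommand*{\defeq}{\mathrel{:=}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A cellular proof of descent]
  {A cellular proof of the descent principle\\ for the Dirac dual Dirac method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Emerson and Meyer proved that, under finiteness assumptions on the
  universal proper $G$-space, the existence of a dual Dirac morphism
  for~$G$ is equivalent to the invertibility of certain coarse
  co-assembly maps.  We give a shorter proof.  One induction over
  skeleta covers both the cocompact and the finite dimensional case.
  It replaces Neeman's theorem on compact objects in the first case
  and the Poincar\'e duality of Kasparov and Skandalis in the second.
  Groups with torsion and locally compact groups are included.
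\end{abstract}

\maketitle

\section{Introduction}

Let~$G$ be a second countable locally compact group.  Ralf Meyer and
Ryszard Nest attach to it a \emph{Dirac morphism}
$\Dirac\in\KK^G(\ADir,\C)$ (see~\cite{MN}).  In their formulation, the
Dirac dual Dirac method consists in finding a \emph{dual Dirac
morphism}, that is, $\eta\in\KK^G(\C,\ADir)$ with
$\eta\circ\Dirac=1_\ADir$.  The \emph{Descent Principle} of Heath
Emerson and Ralf Meyer (\cite{Descent}) turns this into a problem in
coarse geometry.  Our purpose is to simplify its proof.

Write~$\abs G$ for the coarse space underlying~$G$ and $\EG$ for the
universal proper $G$-space.  A compact subgroup $H\subseteq G$ and an
$H$-$C^*$-algebra~$D$ give rise to a \emph{coarse co-assembly map}
\begin{equation}\label{eq:mu}
  \mu^*_{\abs G,H,D}\colon
  \K_{*+1}\bigl(\bvr_H(\abs G,D)\rtimes H\bigr)\to\KX^*_H(\abs G,D).
\end{equation}
All these maps are invertible if there is a dual Dirac morphism
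(Theorem~\ref{the:necessary}).  The Descent Principle supplies two
converses.  If $\EG$ can be chosen $G$-compact, it suffices to have
invertibility for $D=\C$ and all smooth compact subgroups
(Theorem~\ref{the:cocompact}).  If~$G$ is discrete, with finite
dimensional $\EG$ and finitely many conjugacy classes of finite
subgroups, it suffices to have invertibility for $D=C_0(\N)$ and all
finite subgroups (Theorem~\ref{the:findim}).  We prove all three
statements.

As in~\cite{Descent}, there are two steps.  The first
identifies~\eqref{eq:mu} with the pull-back map
\begin{equation}\label{eq:p}
  p_\EG^*\colon\KK^G_*(\C,B)\to\RKK^G_*(\EG;\C,B)
\end{equation}
for $B=\Ind_H^G D$.  The second builds~$\ADir$ from such algebras by
finitely many mapping cones and retracts.  Then~\eqref{eq:p} is
invertible for $B=\ADir$, and this produces~$\eta$.

The second step is the one for which the existing proofs need
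substantial outside results.  For $G$-compact $\EG$, the argument
in~\cite[Section~6.1]{Descent} combines a generation theorem
for~$\ADir$, the compactness of $\ADir$ and $C_0(G/H)$ as objects of
$\KK^G$, and a version for countable direct sums of a theorem of Amnon
Neeman (\cite{Neeman}).  For finite dimensional $\EG$, a separate
argument uses the $C^*$-algebra that Gennadi Kasparov and Georges
Skandalis associate to a simplicial complex, and their Poincar\'e
duality theorem for it (\cite{KS}).  The earlier eprint~\cite{EM1},
which deals with discrete groups, also relies on~\cite{KS}.  It is
noted in~\cite{EM3} that, for almost totally disconnected groups with
$G$-compact $\EG$, another proof comes from describing
$\KK^G_*(\C,\ADir)$ by the stable Higson corona.  That description is
itself obtained from the same two steps
in~\cite[Section~7.1]{Descent}.

We replace both arguments by the following one.  Suppose that $\EG$
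maps to a finite dimensional $G$-CW-complex~$Y$, and let~$Z_k$ be its
set of $k$-cells.  If a morphism $\C\to A$ becomes zero over the
$(k-1)$-skeleton, then its class over the $k$-skeleton comes from a
morphism $C_0(Z_k)\to A$ of degree~$k$.  Passing to the mapping cone
kills this class.  Starting with~$1_\C$, we reach in finitely many
steps a morphism~$u$ that is zero over~$Y$.  Then $1_\ADir\otimes u=0$,
so that~$\ADir$ is a retract of the cone of $1_\ADir\otimes u$.  The
only geometry in this induction is the retraction of a cylinder onto
its base and sides.  Killing classes with mapping cones is, of course,
an old device of homotopy theory; it underlies Brown representability,
Neeman's theorem and the ghost lemma (see~\cite{Christensen}).

In the first step we keep the basic observation of~\cite{Descent},
that almost invariant operators are functions of vanishing variation.
It amounts to a form of Paschke duality (compare~\cite{Thomsen}).  We
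shorten the rest by treating both groups in~\eqref{eq:p} in a single
lemma.  The map~\eqref{eq:p} is then induced by an inclusion of
function algebras, much as in the forget-control picture
of~\cite[Section~2.8]{Descent}.  Generalised fixed point algebras,
crossed products by~$G$ and bivariant $\K$-theory for
$\sigma$-$C^*$-algebras are no longer needed.

Besides standard Kasparov theory, we use the general properties of
Dirac morphisms listed in Section~\ref{sec:Dirac}.  They hold for
every group and are also used in~\cite{Descent}.  Groups with a
non-compact identity component require some classical facts about
almost connected groups as well, which enter only in
Lemma~\ref{lem:connected}.  We do not discuss the results
of~\cite{Descent} on boundary classes and Lipschitz classes.

\section{The stable Higson corona and the coarse co-assembly map}

Locally compact spaces are assumed second countable and coefficient
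algebras separable.  Groups act on spaces on the right; we identify
$H\backslash G$ with $G/H$ by inversion.  We fix a locally compact
model for $\EG$ and a point $x_0\in\EG$.  We also fix a continuous
$G$-invariant function $\rho\colon\EG\to[0,\infty)$ that is proper on
$\EG/G$.

For $\sigma$-$C^*$-algebras, $\K_*$ denotes the representable
$\K$-theory of~\cite{Phillips}.  It extends the $\K$-theory of
$C^*$-algebras, is homotopy invariant, and has natural six-term exact
sequences and Milnor $\varprojlim^1$-sequences.

\subsection{The definitions}

We recall the construction of~\eqref{eq:mu}
from~\cite{Dualizing,Descent}.  Fix a compact subgroup $H\subseteq G$
and an $H$-$C^*$-algebra~$D$.  Let $\Comp\subseteq\Bound$ be the
algebras of compact and adjointable operators on the Hilbert
$D$-module
\[
  \Hils\defeq D\otimes L^2(H)\otimes\ell^2(\N).
\]
Let~$Z$ be $G$ or $\EG$.  The group~$H$ acts on functions
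$F\colon Z\to\Bound$ by $(hF)(z)=h\cdot F(zh)$.

The entourages of $G$-compact subsets of~$Z$ are those contained in a
set of the form $\{(zg,z'g)\mid z,z'\in L,\ g\in G\}$ with
$L\subseteq Z$ compact.  Since the action is proper, the definitions
of vanishing at infinity and of vanishing variation take the following
form.  The algebra $C_0(\abs Z,\Comp)$ consists of the functions~$F$
with
\begin{equation}\label{eq:vanish}
  \bigl((z,g)\mapsto F(zg)\bigr)\in C_0(L\times G,\Comp)
\end{equation}
for all compact $L\subseteq Z$.  The algebra $\vvr_H(\abs Z,D)$
consists of the functions~$F$ with
\begin{equation}\label{eq:vv}
  \bigl((z,z',g)\mapsto F(zg)-F(z'g)\bigr)\in C_0(L\times L\times G,\Comp)
\end{equation}
for all compact $L\subseteq Z$ whose restrictions to $G$-compact
subsets are bounded and $H$-continuous in the supremum norm.  These
are $\sigma$-$C^*$-algebras, and $C^*$-algebras if~$Z$ is $G$-compact.
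The \emph{reduced stable Higson corona} is
\[
  \bvr_H(\abs G,D)\defeq\vvr_H(\abs G,D)/C_0(G,\Comp).
\]

Composition with $g\mapsto x_0g$ gives an extension
\begin{equation}\label{eq:ext}
  0\to C_0(\abs\EG,\Comp)\to\vvr_H(\abs\EG,D)\to\bvr_H(\abs G,D)\to0.
\end{equation}
The kernel is correct by~\eqref{eq:vv}.  To see surjectivity, choose a
right Haar measure and a cut-off function~$c$ on $\EG$ with
$\int_G c(xg^{-1})\,dg=1$.  Then
\begin{equation}\label{eq:lift}
  \bar F(x)\defeq\int_G c(xg^{-1})F(g)\,dg
\end{equation}
is a bounded lift of the class of $F\in\vvr_H(\abs G,D)$, and
$F\mapsto\bar F$ is $H$-equivariant.

The map~\eqref{eq:mu} is the boundary map for the crossed product
of~\eqref{eq:ext} by~$H$; its target is
$\KX^*_H(\abs G,D)=\K_*(C_0(\abs\EG,\Comp)\rtimes H)$.  We call two
maps \emph{equivalent} if they agree up to isomorphisms of their
sources and targets.  By homotopy invariance, different models for
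$\EG$ give equivalent maps.  We omit~$H$ from the notation if it is
trivial and~$D$ if it is~$\C$.

\subsection{Bounded invariant functions}

Let $J\subseteq E$ be the $C^*$-algebras of \emph{bounded,
$H$-invariant} functions in $C_0(\abs\EG,\Comp)$ and
$\vvr_H(\abs\EG,D)$.  Averaging over~$H$ and using~\eqref{eq:lift}, we
get $E/J=\bvr_H(\abs G,D)^H$.

\begin{lemma}\label{lem:bounded}
  The map $\mu^*_{\abs G,H,D}$ is equivalent to the boundary map
  $\partial_E\colon\K_{*+1}(E/J)\to\K_*(J)$.  The functor
  $D\mapsto\K_*(J)$ is homotopy invariant.
\end{lemma}

\begin{proof}
  Let~$A$ be $\bvr_H(\abs G,D)$ or $C_0(\rho^{-1}[0,m],\Comp)$.
  Multiplication operators on $L^2(H)$ give a unital equivariant
  homomorphism from $C(H)$ to the multiplier algebra of~$A$.  The
  projection $e\in C^*(H)$ of the trivial representation is full in
  the simple algebra $C(H)\rtimes H$.  Hence
  $A^H\cong e(A\rtimes H)e$ is a full corner, and $a\mapsto ae$
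  induces $\K_*(A^H)\cong\K_*(A\rtimes H)$.  The Milnor sequence
  extends this to $A=C_0(\abs\EG,\Comp)$.  Since $a\mapsto ae$ is a
  morphism of extensions, we may use fixed points instead of crossed
  products in~\eqref{eq:ext}.

  Both assertions now follow if the inclusion of~$J$ in
  $I\defeq C_0(\abs\EG,\Comp)^H$ is an isomorphism on $\K$-theory.
  For $G$-compact $\EG$ we have $J=I$.  In general, restriction to the
  integer levels of~$\rho$ gives an extension
  \[
    0\to\prod_{m\ge0}C_0\bigl(\rho^{-1}(m,m+1),\Comp\bigr)^H\to I
    \to\prod_{m\ge0}C_0\bigl(\rho^{-1}(m),\Comp\bigr)^H\to0,
  \]
  and a similar one for~$J$ with bounded products.  Surjectivity holds
  in both cases because a function on $\rho^{-1}(m)$ extends, with the
  same norm, to an invariant $C_0$-function on
  $\rho^{-1}(m-\frac12,m+\frac12)$.  The $\K$-theory of a full product
  is the product of the $\K$-groups by the Milnor sequence.  The same
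  is true for a bounded product of stable $C^*$-algebras
  (\cite[Proposition~2.7.12]{WY}), and our factors are stable.  The
  Five Lemma finishes the proof.
\end{proof}

\section{The coarse co-assembly map and Kasparov cycles}

\subsection{Cycles over a space}
\label{sec:cycles}

Let~$Y$ be a locally compact $G$-space and~$A$ a $G$-$C^*$-algebra.
An operator~$S$ between Hilbert $C_0(Y,A)$-modules is \emph{locally
compact} if $\phi S$ is compact for all $\phi\in C_0(Y)$.  An
\emph{even cycle over~$Y$} is a $G$-continuous adjointable operator
$F\colon\Hilm_+\to\Hilm_-$ between countably generated $G$-equivariant
Hilbert $C_0(Y,A)$-modules that is $G$-invariant and unitary modulo
locally compact operators.  For an \emph{odd cycle} we have one
module, and ``a projection'' replaces ``unitary''.  A cycle is
\emph{degenerate} if these conditions hold exactly.

A \emph{homotopy} is a cycle with coefficients $A[0,1]$ or,
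equivalently, a cycle over $Y\times[0,1]$.  The homotopy classes form
the groups $\RKK^G_*(Y;\C,A)$ of~\cite{Kasparov}.  They are
contravariant for continuous $G$-maps in~$Y$ and covariant for
$\KK^G$-morphisms in~$A$.  For $Y=\pt$ we get $\KK^G_*(\C,A)$, and
$p_Y^*$ denotes pull-back along $Y\to\pt$.

We use two general facts about $\KK^G$.  First, homotopy of cycles is
generated by unitary equivalence, operator homotopy and addition of
degenerate cycles (\cite[Remarques~5.11]{BS}; see also~\cite{GS}).
Secondly, every morphism in $\KK^G$ is a composite of classes of
equivariant $*$-homomorphisms and inverses of such classes
(\cite{Meyer}).

\subsection{Comparison of the two maps}

Let $B\defeq\Ind_H^G D=C_0(G,D)^H$, with~$G$ acting by left
translation.

\begin{thm}[Emerson--Meyer]\label{the:compare}
  The map $\mu^*_{\abs G,H,D}$ is equivalent to
  \[
    p_\EG^*\colon\KK^G_*(\C,B)\to\RKK^G_*(\EG;\C,B).
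  \]
\end{thm}

To prepare the proof, let~$Y$ be $\pt$ or $\EG$ and consider the
Hilbert $C_0(Y,B)$-module
\[
  \Hils_Y\defeq C_0(Y)\otimes\Ind_H^G\Hils\cong\Ind_H^G C_0(Y,\Hils).
\]
Any equivariant Hilbert module over $C_0(Y,B)\cong\Ind_H^G C_0(Y,D)$
is induced from its fibre at the identity coset.  Therefore,
Kasparov's Stabilisation Theorem for the compact group~$H$
(\cite{Stab}) gives
\begin{equation}\label{eq:absorb}
  \Hilm\oplus\Hils_Y\cong\Hils_Y
\end{equation}
$G$-equivariantly, for any countably generated such module~$\Hilm$.
Since $\Hils_Y\cong\Hils_Y\otimes\ell^2(\N)$, the Eilenberg swindle
shows that the $C^*$-algebra~$M_Y$ of $G$-invariant adjointable
operators on~$\Hils_Y$ satisfies
\begin{equation}\label{eq:swindle}
  \K_*(M_Y)=0.
\end{equation}

The adjointable operators on~$\Hils_Y$ are the bounded, strictly
continuous functions $T\colon Y\times G\to\Bound$ with
$h\cdot T(y,gh)=T(y,g)$ for $h\in H$.  An element $s\in G$ acts by
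$(sT)(y,g)=T(ys,s^{-1}g)$.  Such an operator is locally compact if and
only if it restricts to an element of $C_0(L\times G,\Comp)$ for all
compact $L\subseteq Y$.  We now read off two descriptions.

For $Y=\pt$, condition~\eqref{eq:vv} says precisely that
$s\mapsto sT-T$ is a continuous map from~$G$ to $C_0(G,\Comp)$.  So
the $G$-continuous operators that are invariant modulo compact
operators form the algebra $\vvr_H(\abs G,D)^H$.  Its quotient by the
compact operators is
\[
  Q_\pt\defeq\bvr_H(\abs G,D)^H=E/J.
\]

For $Y=\EG$, an operator is $G$-invariant if and only if it has the
form $T(x,g)=F(xg)$.  So~$M_\EG$ is the algebra of bounded, strictly
continuous, $H$-invariant functions $F\colon\EG\to\Bound$.  Its ideal
of locally compact operators is~$J$ by~\eqref{eq:vanish}.  We put
\[
  Q_\EG\defeq M_\EG/J.
\]

In both cases, a lift of a unitary or a projection in a matrix algebra
over~$Q_Y$ is a cycle over~$Y$.  Different lifts are operator
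homotopic, and paths lift to operator homotopies.  Thus we get
homomorphisms
\[
  \kappa_Y\colon\K_{*+1}(Q_Y)\to\RKK^G_*(Y;\C,B).
\]

\begin{lemma}\label{lem:kappa}
  The maps $\kappa_\pt$ and $\kappa_\EG$ are isomorphisms.
\end{lemma}

\begin{proof}
  Take a cycle over~$Y$.  If $Y=\EG$, make its operator $G$-invariant
  by averaging with a cut-off function; this is a locally compact
  perturbation.  Add the degenerate cycle given by the identity
  on~$\Hils_Y$, and identify the modules with~$\Hils_Y$
  by~\eqref{eq:absorb}.  The resulting cycle has the same class and
  lifts a unitary or a projection in~$Q_Y$.  Call the class of this
  element in $\K_{*+1}(Q_Y)$ the \emph{symbol} of the original cycle.

  Two choices in~\eqref{eq:absorb} differ by a unitary in~$M_Y$, so the
  symbol is well-defined by~\eqref{eq:swindle}.  It is additive and
  invariant under unitary equivalence and operator homotopy.  It
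  vanishes on degenerate cycles, again by~\eqref{eq:swindle}.  The
  symbol of a lift of a unitary or projection over~$Q_Y$ is the class
  of that element, because conjugation by an isometry does not change
  $\K$-theory classes.  Hence the symbol is inverse to~$\kappa_Y$,
  provided it is invariant under homotopy.

  For $Y=\pt$, this follows from the first fact in
  Section~\ref{sec:cycles}.  For $Y=\EG$, a homotopy has a symbol for
  the coefficient algebra $D[0,1]$, whose evaluations at $0$ and~$1$
  are the symbols of its ends.  These agree because
  $\K_{*+1}(Q_\EG)\cong\K_*(J)$ naturally in~$D$
  by~\eqref{eq:swindle}, and $\K_*(J)$ is homotopy invariant by
  Lemma~\ref{lem:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:compare}]
  The inclusion $E\subseteq M_\EG$ induces
  $\iota\colon Q_\pt\to Q_\EG$.  The map~$\partial_E$ is the composite
  of~$\iota_*$ with the boundary isomorphism
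  $\K_{*+1}(Q_\EG)\cong\K_*(J)$.  So $\mu^*_{\abs G,H,D}$ is equivalent
  to~$\iota_*$ by Lemma~\ref{lem:bounded}.

  Let a matrix~$F$ over~$E$ lift a unitary or a projection over
  $E/J$, with class~$a$.  Then $p_\EG^*\kappa_\pt(a)$ and
  $\kappa_\EG\iota_*(a)$ are represented by the operators
  \[
    (x,g)\mapsto F(x_0g)\qquad\text{and}\qquad(x,g)\mapsto F(xg).
  \]
  Their difference is locally compact by~\eqref{eq:vv}.  Thus
  $p_\EG^*\kappa_\pt=\kappa_\EG\iota_*$, and Lemma~\ref{lem:kappa}
  yields the assertion.
\end{proof}

\section{Dirac morphisms, dual Dirac morphisms and cells}

\subsection{Formal properties}
\label{sec:Dirac}

The category $\KK^G$ is triangulated, with suspension
$\Sigma A=C_0(\R)\otimes A$.  Tensor products and induction preserve
exact triangles, and extensions with an equivariant completely
positive contractive section give exact triangles (see~\cite{MN}).  A
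triangulated subcategory is \emph{thick} if it is closed under
retracts.  Let $\gen\CI$ be the smallest thick subcategory that is
closed under countable direct sums and contains all algebras induced
from compact subgroups.  A \emph{Dirac morphism} is an element
$\Dirac\in\KK^G(\ADir,\C)$ with $\ADir\in\gen\CI$ that is invertible
in $\KK^H$ for each compact subgroup~$H$.

We need the following results of~\cite{MN} (Proposition~4.6,
Theorems 4.7 and~7.1, and Proposition~10.1).
\begin{itemize}
\item[(D1)] A Dirac morphism exists and is unique up to isomorphism.
  It restricts to a Dirac morphism for any closed subgroup.
\item[(D2)] If $B\in\gen\CI$, then
  $1_B\otimes\Dirac\in\KK^G(B\otimes\ADir,B)$ is invertible.
\item[(D3)] For each~$B$, the map~\eqref{eq:p} agrees with
  $\Dirac^*\colon\KK^G_*(\C,B)\to\KK^G_*(\ADir,B)$ up to an
  isomorphism of the targets.
\end{itemize}

Let~$\Good$ be the class of all~$B$ for which~\eqref{eq:p} is an
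isomorphism in both degrees.  It is a thick subcategory by (D3) and
the Five Lemma.

\begin{lemma}[compare {\cite[Theorem~8.3]{MN}}]\label{lem:formal}
  If $\ADir\in\Good$, then~$G$ has a dual Dirac morphism.  If~$G$ has
  a dual Dirac morphism, then $\gen\CI\subseteq\Good$.
\end{lemma}

\begin{proof}
  If $\ADir\in\Good$, take $\eta\defeq(\Dirac^*)^{-1}(1_\ADir)$.
  Conversely, let $\eta\Dirac=1_\ADir$ and $B\in\gen\CI$.  Then
  $\Dirac^*\eta^*$ is the identity.  By (D2), the left inverse
  $1_B\otimes\eta$ of $1_B\otimes\Dirac$ is also a right inverse.
  Hence $x\circ\Dirac\eta=(1_B\otimes\Dirac\eta)\circ x=x$ for all
  $x\in\KK^G_*(\C,B)$.  So $\eta^*\Dirac^*$ is the identity as well.
\end{proof}

Together with Theorem~\ref{the:compare}, this proves one direction of
the Descent Principle.

\begin{thm}[Emerson--Meyer]\label{the:necessary}
  The existence of a dual Dirac morphism for~$G$ implies that
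  $\mu^*_{\abs G,H,D}$ is invertible for every compact subgroup~$H$
  and every $H$-$C^*$-algebra~$D$.
\end{thm}

\subsection{The induction over skeleta}

In this section, $Y$ is a locally compact $G$-CW-complex of finite
dimension~$n$ with open stabilisers.  Thus $Y^{-1}=\emptyset$,
$Y^n=Y$, and~$Y^k$ is obtained from~$Y^{k-1}$ by attaching
$Z_k\times\Disk^k$ along a $G$-map on $Z_k\times\partial\Disk^k$.
Here~$Z_k$ is a countable discrete $G$-set and~$G$ acts trivially on
the disk~$\Disk^k$.  The action on~$Y$ need not be proper.

\begin{prop}\label{pro:cells}
  If there is a continuous $G$-map $\EG\to Y$, then~$\ADir$ belongs to
  the thick subcategory generated by $\ADir\otimes C_0(Z_k)$ for
  $0\le k\le n$.
\end{prop}

We need a fragment of the exact sequence of the pair $(Y^k,Y^{k-1})$.

\begin{lemma}\label{lem:cells}
  There is a homomorphism
  \[
    j\colon\KK^G\bigl(C_0(Z_k),\Sigma^kA\bigr)\to\RKK^G(Y^k;\C,A),
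  \]
  natural in $A\in\KK^G$, whose range contains every class that
  restricts to zero on~$Y^{k-1}$.
\end{lemma}

\begin{proof}
  We define~$j$ as a composite
  \[
    \KK^G\bigl(C_0(Z_k),\Sigma^kA\bigr)\to\RKK^G(Z_k;\C,\Sigma^kA)
    \to\RKK^G(Y^k;\C,A).
  \]
  The first map composes with the equivariant family of homomorphisms
  $\C\to C_0(Z_k)$, $1\mapsto\delta_z$, for $z\in Z_k$.  It is
  surjective: a cycle over~$Z_k$ is a family $(\Hilm_z,F_z)$, and its
  direct sum, with the diagonal action of $C_0(Z_k)$, is a preimage.

  The second map is extension by zero.  Since
  $Y^k\setminus Y^{k-1}\cong Z_k\times\R^k$, a Hilbert module over
  $C_0(Z_k,\Sigma^kA)$ is the same as a Hilbert module over
  $C_0(Y^k,A)$ whose fibres over~$Y^{k-1}$ are zero.  The two notions
  of local compactness agree because cells are relatively compact and
  compact sets meet only finitely many cells.  So the cycles
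  over~$Z_k$ are exactly the cycles over~$Y^k$ whose modules vanish
  on~$Y^{k-1}$.  Both maps commute with equivariant $*$-homomorphisms
  in~$A$, and hence with all $\KK^G$-morphisms by the second fact in
  Section~\ref{sec:cycles}.

  Now take a cycle over~$Y^k$ together with a homotopy from its
  restriction to~$Y^{k-1}$ to the zero cycle.  Glue them by taking the
  fibre product of the modules, as when concatenating homotopies.  We
  get a cycle over
  \[
    W\defeq Y^k\times\{0\}\cup Y^{k-1}\times[0,1].
  \]
  Radial projection in each $\Disk^k\times[0,1]$ defines an
  equivariant retraction $Y^k\times[0,1]\to W$.  Pulling back along it
  gives a homotopy from our cycle to one whose modules vanish
  on~$Y^{k-1}$.  Its class is therefore in the range of~$j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cells}]
  We construct morphisms
  \[
    \C=A_{-1}\xrightarrow{v_0}A_0\xrightarrow{v_1}\dotsb
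    \xrightarrow{v_n}A_n
  \]
  such that the cone of~$v_k$ is $C_0(Z_k)$ up to suspension and
  $u_k\defeq v_k\dotsm v_0$ satisfies $p_{Y^k}^*(u_k)=0$.  We start
  with $u_{-1}=1_\C$, which vanishes over the empty set.
  Given~$u_{k-1}$, Lemma~\ref{lem:cells} provides~$f$ with
  $p_{Y^k}^*(u_{k-1})=j(f)$.  Define $A_k$ and~$v_k$ by completing~$f$
  to an exact triangle, with consecutive maps
  \[
    C_0(Z_k)\xrightarrow{f}\Sigma^kA_{k-1}
    \xrightarrow{\Sigma^kv_k}\Sigma^kA_k.
  \]
  Then $p_{Y^k}^*(u_k)=(v_k)_*j(f)=j(\Sigma^kv_k\circ f)=0$, as
  required.

  Since $\EG$ maps to~$Y$, we get $p_\EG^*(u_n)=0$.  Hence
  $u_n\circ\Dirac=0$ by (D3), and $1_\ADir\otimes u_n=0$ because
  $1_\ADir\otimes\Dirac$ is invertible by (D2).  Let~$\Tri$ be the
  thick subcategory in the statement.  It contains the cones of all
  $1_\ADir\otimes v_k$.  By the octahedral axiom, it contains the cone
  of their composite $1_\ADir\otimes u_n$.  The source of a zero
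  morphism is a retract of its cone, up to suspension.  Thus
  $\ADir\in\Tri$.
\end{proof}

\section{Descent}

By Theorem~\ref{the:compare}, $\mu^*_{\abs G,H,D}$ is invertible if
and only if $\Ind_H^G D\in\Good$.  In view of Lemma~\ref{lem:formal}
and Theorem~\ref{the:necessary}, it remains to deduce $\ADir\in\Good$
from conditions of this kind.  We do so by choosing a suitable complex
in Proposition~\ref{pro:cells}.

\subsection{The case of a cocompact classifying space}

As in~\cite{Descent}, a compact subgroup $H\subseteq G$ is
\emph{smooth} if $N\subseteq H\subseteq U$ for an open almost
connected subgroup~$U$ and a compact normal subgroup $N\subseteq U$
with Lie quotient $U/N$.

\begin{thm}[Emerson--Meyer]\label{the:cocompact}
  Suppose that the locally compact group~$G$ has a $G$-compact model
  for $\EG$.  A dual Dirac morphism exists for~$G$ precisely when
  $\mu^*_{\abs G,H}$ is invertible for each smooth compact
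  subgroup~$H$.
\end{thm}

The following lemma takes care of the identity component.

\begin{lemma}\label{lem:connected}
  If $U\subseteq G$ is an open almost connected subgroup, then
  $\ADir\otimes C_0(G/U)$ lies in the thick subcategory generated by
  the algebras $C_0(G/H)$ for smooth compact subgroups~$H$.
\end{lemma}

\begin{proof}
  If~$U$ is compact, then it is smooth and the assertion follows
  from~(D2).  No other case occurs for totally disconnected groups.

  In general, the structure theory of almost connected groups provides
  a compact normal subgroup $N\subseteq U$ with Lie quotient and a
  compact subgroup~$K$ with $N\subseteq K\subseteq U$ that contains a
  conjugate of every compact subgroup of~$U$ (see~\cite{Abels}).
  Let~$V$ be the cotangent space of $U/K$ at the base point.
  Kasparov's Dirac class in $\KK^U\bigl(C_0(T^*(U/K)),\C\bigr)$ is
  invertible in $\KK^K$ (\cite[Definition~4.2 and
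  Theorem~5.7]{Kasparov}), and its source is $\Ind_K^U C_0(V)$.  So it
  is a Dirac morphism for~$U$, and (D1) gives
  \[
    \ADir\otimes C_0(G/U)\cong\Ind_U^G\Res_G^U\ADir\cong\Ind_K^G C_0(V).
  \]

  In $\KK^K$, the algebra $C_0(V)$ is a retract of $C(S)$, where~$S$ is
  the unit sphere of $V\oplus\R$.  The compact Lie group $K/N$ acts
  smoothly on~$S$, so~$S$ is a finite $K/N$-CW-complex
  by~\cite{Illman}.  Hence $C(S)$ is a finitely iterated extension of
  algebras $\Sigma^kC(K/H)$ with $N\subseteq H\subseteq K$.  These
  extensions have equivariant completely positive contractive sections
  because the algebras are commutative and~$K$ is compact.  The
  subgroups~$H$ are smooth and $\Ind_K^G C(K/H)=C_0(G/H)$.  Applying
  $\Ind_K^G$ yields the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:cocompact}]
  Assume that $C_0(G/H)\in\Good$ for all smooth compact~$H$, and take
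  $\EG$ to be $G$-compact.  Let~$G_0$ be the identity component of~$G$
  and let $U\subseteq G$ be the preimage of a compact open subgroup of
  $G/G_0$.  Choose $\psi\ge0$ in $C_c(\EG/U)$ which, as a function on
  $\EG$, does not vanish identically on any $G$-orbit.  Its support
  lies in $LU$ for some compact $L\subseteq\EG$.

  Consider the functions $\psi_{Ug}(x)\defeq\psi(xg^{-1})$ for
  $Ug\in U\backslash G$.  If $L'\subseteq\EG$ is compact, then so is
  $C\defeq\{s\in G\mid Ls\cap L'\ne\emptyset\}$, and $LUg$ meets $L'U$
  only for $g\in UCU$.  This set consists of finitely many cosets~$Ug$
  because its image in $G/G_0$ is compact.  Therefore, the sets
  $\{\psi_{Ug}>0\}$ form a locally finite covering of $\EG$, whose
  nerve is locally finite and has finitely many $G$-orbits of
  simplices.  Dividing the functions~$\psi_{Ug}$ by their sum, we get
  a continuous $G$-map from $\EG$ to this nerve.

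  Let~$Y$ be the barycentric subdivision of the nerve.  The stabiliser
  of a cell of~$Y$ contains a finite intersection of conjugates of~$U$
  with finite index, so it is open and almost connected.  Each~$Z_k$
  has finitely many orbits.  Thus $\ADir\otimes C_0(Z_k)\in\Good$ by
  Lemma~\ref{lem:connected}, and $\ADir\in\Good$ by
  Proposition~\ref{pro:cells}.
\end{proof}

\subsection{The case of a finite dimensional classifying space}

\begin{thm}[Emerson--Meyer]\label{the:findim}
  Suppose that~$G$ is discrete, that its finite subgroups fall into
  finitely many conjugacy classes, and that some finite dimensional
  $G$-CW-complex is a universal proper $G$-space.  A dual Dirac
  morphism exists for~$G$ precisely when $\mu^*_{\abs G,H,C_0(\N)}$ is
  invertible for each finite subgroup~$H$.
\end{thm}

\begin{proof}
  Assume that $C_0(\N\times G/H)=\Ind_H^G C_0(\N)\in\Good$ for all
  finite~$H$.  Let~$X$ be the given complex and choose a $G$-map
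  $\phi\colon\EG\to X$.  As~$X$ need not be locally compact, we pass
  to a telescope.  Choose an increasing sequence of subcomplexes
  $X_m\supseteq\phi(\rho^{-1}[0,m+1])$, each consisting of finitely
  many orbits of cells.  They are locally compact because stabilisers
  are finite.  Then
  \[
    Y\defeq\bigcup_{m\ge0}X_m\times[m,m+1]\subseteq X\times[0,\infty)
  \]
  is a locally compact, finite dimensional $G$-CW-complex with finite
  stabilisers, and $(\phi,\rho)$ is a $G$-map $\EG\to Y$.

  By the hypothesis on finite subgroups, each~$Z_k$ embeds in a finite
  disjoint union of $G$-sets $\N\times G/H$.  So
  $\ADir\otimes C_0(Z_k)\cong C_0(Z_k)$ is a retract of a finite
  direct sum of objects of~$\Good$.  Proposition~\ref{pro:cells} gives
  $\ADir\in\Good$.
\end{proof}

\begin{cor}
  For a countable torsion free group~$G$ with finite dimensional $BG$,
  the existence of a dual Dirac morphism is equivalent to the
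  invertibility of $\mu^*_{\abs G,C_0(\N)}$, and to that of
  $\mu^*_{\abs G}$ if $BG$ is finite.  If two such groups are coarsely
  equivalent and one of them has a dual Dirac morphism, then so has
  the other.
\end{cor}

\begin{proof}
  Only the trivial subgroup occurs in Theorems \ref{the:cocompact}
  and~\ref{the:findim}.  The non-equivariant co-assembly map with
  fixed coefficients is natural for coarse maps by its construction
  in~\cite{Dualizing}, so coarsely equivalent groups give equivalent
  maps.
\end{proof}

\end{document}
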